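\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin = 2.5cm]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}[1]{\mathcal #1}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\lf}{^{\leftarrow}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\hgt}{ht}

\title{A direct bijective proof of the hook-length formula for skew and cylindric shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka proved a recursive form of Naruse's hook-length formula by combining a bumping algorithm with a sieve. We extend this recursion to cylindric shapes, where it becomes an identity between infinite series. This proves the cylindric hook-length formula conjectured by Suzuki and Toyosawa, in a weighted form.\\
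For ordinary skew shapes, our insertion needs no sieve, bumps at most once in each row, and gives a quadratic-time bijection for Naruse's formula itself.\\
We also give a version of the bijection for all Kac--Moody Weyl groups, which covers the skew hook-length formula for $d$-complete posets, and two $q$-analogues of the cylindric formula.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

By a theorem of Frame, Robinson and Thrall \cite{FRT}, the number of standard Young tableaux of shape $\lambda$ is $|\lambda|!$ divided by the product of the hook lengths of $\lambda$. Among its many proofs are the hook walk of Greene, Nijenhuis and Wilf \cite{GNW} and the bijections of Franzblau and Zeilberger \cite{FZ} and of Novelli, Pak and Stoyanovskii \cite{NPS}.

\medskip

Naruse \cite{Nar} found the following extension to a skew shape $\lambda/\mu$ with $n$ cells, in terms of the excited diagrams of \cite{IN} (see Section \ref{def} for the notation):
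\begin{equation} \label{naruse}
f^{\lambda/\mu} = n! \sum_{D \in \p E(\lambda/\mu)} \prod_{u \in \lambda \setminus D} \frac 1{h(u)}.
\end{equation}
Morales, Pak and Panova \cite{MPP} proved $q$-analogues, one of them with the Hillman--Grassl correspondence. Naruse and Okada \cite{NO} used equivariant $K$-theory to obtain weighted versions for all $d$-complete posets. Further proofs appear in \cite{GKMK, PP}.

\medskip

Konvalinka \cite{Kon} derived \eqref{naruse} from the identity
\begin{equation} \label{kon}
\Bigg( \sum_{\substack{\nexists i \colon \lambda_k - k \\= \mu_i - i}} x_k + \sum_{\substack{\nexists j \colon \lambda'_k - k \\= \mu'_j - j}} y_k \Bigg) \sum_{D \in \p E(\lambda/\mu)} \prod_{(i,j) \in D} (x_i + y_j) = \sum_{\mu \lessdot \nu \subseteq \lambda} \sum_{D \in \p E(\lambda/\nu)} \prod_{(i,j) \in D} (x_i + y_j),
\end{equation}
which he proved by matching the monomials on the two sides. The passage to \eqref{naruse} substitutes half-integers, in general of both signs, for the variables, so the matching does not act on the objects counted by \eqref{naruse}. It also repeats an insertion until the result is acceptable, and its shifted version can need $2^{\Omega(\sqrt{|\lambda|})}$ steps \cite{Kon2}.

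\medskip

In another direction, Suzuki and Toyosawa \cite[Conjecture 5.5]{ST} conjectured that \eqref{naruse} remains true for the \emph{cylindric} skew shapes of \cite{GK, Pos}, for which the sum is usually infinite. They proved this for bars and for certain hooks, and checked it for $n \leq 4$. To our knowledge, the general case has remained open.

\medskip

Our main result (Theorem \ref{main}) states that for all cylindric shapes $\mu \subseteq \lambda$, and all positive weights $z_c$ attached to the diagonals of the cylinder,
\begin{equation} \label{eqmain}
\Bigg( \sum_{u \in \lambda/\mu} z_{c(u)} \Bigg) \sum_{D \in \p E(\lambda/\mu)} \prod_{u \in \lambda \setminus D} \frac 1{h_z(u)} = \sum_{\mu \lessdot \nu \subseteq \lambda} \sum_{D \in \p E(\lambda/\nu)} \prod_{u \in \lambda \setminus D} \frac 1{h_z(u)}.
\end{equation}
Here $h_z(u)$ is the total weight of the hook of $u$. This contains \eqref{kon}, and it implies the full conjecture of Suzuki and Toyosawa.

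\medskip

The proof is an insertion on excited diagrams in which each cell $u$ carries a mark between $1$ and $h(u)$. For ordinary shapes, it bumps at most once in each row of $\mu$. Iterating it gives a bijection for \eqref{naruse} that uses $O(n|\lambda|)$ operations (Corollary \ref{full}); for $\mu = \emptyset$, the sets being matched are those of \cite{NPS}. With the marks forgotten, our move is essentially the one used by Huang \cite{Hua} to prove Monk's rule with bumpless pipe dreams. What we add is the transport of the marks, the rule for starting the insertion, and the analysis on the cylinder. Marked excited diagrams are used for a different purpose in \cite{Tey}.

\medskip

Section \ref{def} fixes the notation. Section \ref{identity} states the identity and derives \eqref{kon} and the conjecture from it. The insertion is described in Section \ref{bijection}. Section \ref{ext} contains the version for Weyl groups and the $q$-analogues. The proofs are collected in Section \ref{proofs}, and Section \ref{final} has some further comments.

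\section{Basic definitions and notation} \label{def}

A \emph{cell} is a point $u = (i,j) \in \Z^2$, drawn in row $i$ and column $j$ as in a matrix. Cells are ordered componentwise. We write $e = (1,1)$, $u\up = (i-1,j)$ and $u\lf = (i,j-1)$. The \emph{content} of $u$ is $c(u) = j-i$, and the cells of content $c$ form \emph{diagonal} $c$. The words first, last, before and after refer to the order of cells within a row, column or diagonal.

\medskip

Fix integers $m, \ell \geq 1$, and put $\omega = (m,-\ell)$ and $N = m + \ell$. A \emph{(cylindric) shape} is an order ideal $\lambda \neq \emptyset, \Z^2$ of $\Z^2$ with $\lambda + \omega = \lambda$. Every row, column and diagonal of $\lambda$ is a half-line with a last cell. The last cell of row $i$ is $(i,\lambda_i)$, and that of column $j$ is $(\lambda'_j,j)$.

\medskip

\emph{All diagrams and all functions on cells are $\omega$-periodic. A change made to one cell is made to its whole orbit under $\Z\omega$, and sums, products and counts of cells are taken over orbits.} Note that a row, column or diagonal meets each orbit at most once. Since $N \geq 2$, adjacent diagonals are never translates of each other under $\Z\omega$.

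\medskip

For shapes $\mu \subseteq \lambda$, the \emph{skew shape} $\lambda/\mu = \lambda \setminus \mu$ has a finite number $n$ of cells. We write $\mu \lessdot \lambda$ if $n = 1$. A \emph{standard Young tableau} is a labeling of these cells by $1,\ldots,n$, each used once, that increases along rows and columns. These tableaux form the set $\SYT(\lambda/\mu)$, of size $f^{\lambda/\mu}$.

\medskip

Let $z_c$, $c \in \Z$, be positive reals with $z_{c+N} = z_c$, and write $z(X) = \sum_{u \in X} z_{c(u)}$. The \emph{hook length} and the \emph{weighted hook length} of $u = (i,j) \in \lambda$ are
$$h(u) = \lambda_i + \lambda'_j - i - j + 1, \qquad h_z(u) = \sum_{c = j - \lambda'_j}^{\lambda_i - i} z_c = \sum_{t=1}^{h(u)} z_{\lambda_i - i + 1 - t}.$$

The \emph{depth} $\dep(u)$ is the number of cells of $\lambda$ after $u$ on its diagonal. The depths of adjacent cells differ by at most $1$, and
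\begin{equation} \label{deep}
h(u) \geq 2 \dep(u) + 1.
\end{equation}
The cells of depth $0$ form a lattice path, the \emph{rim}. The rim cell on diagonal $c+1$ is directly above the one on diagonal $c$ when $c = \lambda_i - i$ for some $i$, and directly to its right when $c = j - 1 - \lambda'_j$ for some $j$. Exactly one of these cases occurs:
\begin{equation} \label{split}
\Z = \{\lambda_i - i\}_i \sqcup \{j - 1 - \lambda'_j\}_j.
\end{equation}

A \emph{diagram} is a set $D \subseteq \lambda$ such that $\lambda \setminus D$ has finitely many orbits. The cells of $\lambda \setminus D$ are its \emph{holes}. If $v \in D$ and all of $v + (1,0)$, $v + (0,1)$, $v + e$ are holes, an \emph{excited move} replaces $v$ by $v + e$. The diagrams that can be reached from $\mu$ by such moves are the \emph{excited diagrams}. They form the set $\p E(\lambda/\mu)$, which is empty if $\mu \not\subseteq \lambda$. These definitions agree with those in \cite{ST}.

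\medskip

Ordinary skew shapes are a special case. Given partitions $\mu \subseteq \lambda$, choose $m \geq \lambda'_1$ and $\ell \geq \lambda_1$, extend $(\lambda_1,\ldots,\lambda_m)$ by $\lambda_{i+m} = \lambda_i - \ell$, and do the same for $\mu$. The translates of the Young diagram $[\lambda]$ share no row or column. Hence, by induction, the three holes needed for an excited move lie in one translate, and so does the cell that moves. Thus the excited diagrams, the tableaux and the hook lengths in $[\lambda]$ are the usual ones. In this \emph{ordinary case}, the cells outside the translates of $[\lambda]$ are never holes. We disregard them, and write $|\lambda|$ for the size of $[\lambda]$.

\section{A recursive identity} \label{identity}

For a diagram $D$ and shapes $\mu \subseteq \lambda$, put
$$\wt(D) = \prod_{u \in \lambda \setminus D} \frac 1{h_z(u)}, \qquad F(\lambda/\mu) = \sum_{D \in \p E(\lambda/\mu)} \wt(D).$$

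\begin{example} \label{bar}
Let $m = \ell = 1$, $\lambda_1 = 1$, $\mu_1 = -1$ and $\delta = z_0 + z_1$. The cells $(1,1-k)$, $k \geq 0$, represent all orbits, and $h_z(1,1-k) = z_0 + k\delta$. The holes of an excited diagram are any two consecutive cells. Therefore
$$F(\lambda/\mu) = \sum_{k \geq 0} \frac 1{(z_0 + k\delta)(z_0 + (k+1)\delta)} = \frac 1{z_0 \delta}.$$
Just one shape $\nu$ covers $\mu$, and $F(\lambda/\nu) = 1/z_0 = z(\lambda/\mu) F(\lambda/\mu)$.
\end{example}

Our main result says that this relation always holds.

\begin{theorem} \label{main}
For all cylindric shapes $\mu \subseteq \lambda$, the series $F(\lambda/\mu)$ converges, and
$$z(\lambda/\mu) \, F(\lambda/\mu) = \sum_{\mu \lessdot \nu \subseteq \lambda} F(\lambda/\nu).$$
\end{theorem}

To recover \eqref{kon}, take the ordinary case and multiply by $\prod_{u \in [\lambda]} h_z(u)$. The contents occurring in $[\lambda]$ are distinct modulo $N$, so we get a polynomial identity in independent variables $z_c$. For a partition, \eqref{split} holds with $i,j \geq 1$. We may therefore define $Z_{\lambda_i - i} = x_i$ and $Z_{j-1-\lambda'_j} = -y_j$, and substitute $z_c = Z_c - Z_{c-1}$. Then $h_z(i,j) = x_i + y_j$ and $z(\lambda/\mu) = \sum_i (Z_{\lambda_i - i} - Z_{\mu_i - i})$. By \eqref{split} for $\lambda$ and for $\mu$,
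$$\{\mu_i - i\}_i \setminus \{\lambda_k - k\}_k = \{k - 1 - \lambda'_k\}_k \setminus \{j - 1 - \mu'_j\}_j,$$
so after cancellation $z(\lambda/\mu)$ is the linear factor in \eqref{kon}.

\medskip

A standard Young tableau $T$ is the same thing as a chain $\mu \lessdot \cdots \lessdot \lambda$. Let $T_{\geq k}$ be the set of its cells with labels at least $k$. Since $F(\lambda/\lambda) = 1$, applying Theorem \ref{main} $n$ times gives the following.

\begin{corollary} \label{conj}
For every cylindric skew shape with $n$ cells,
$$\sum_{T \in \SYT(\lambda/\mu)} \prod_{k=1}^n \frac 1{z(T_{\geq k})} = \sum_{D \in \p E(\lambda/\mu)} \prod_{u \in \lambda \setminus D} \frac 1{h_z(u)}.$$
In particular (take all $z_c = 1$), formula \eqref{naruse} holds for all cylindric skew shapes.
\end{corollary}

The ordinary case of the weighted formula is known; see \cite{NO, GKMK}.

\section{The bijection} \label{bijection}

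Given a diagram $D$, define the \emph{height} of a cell $u \in \lambda$ by
$$\rho(u) = \rho_D(u) = \#\{s \geq 0 \colon u - se \text{ is a hole}\}.$$
Thus $\rho(u) - \rho(u-e)$ is $1$ on holes and $0$ on $D$. Call $D$ \emph{admissible} if $\rho$ weakly increases along rows and columns. In that case,
\begin{equation} \label{local}
\rho(u) - 1 \leq \rho(u-e) \leq \rho(u\up), \rho(u\lf) \leq \rho(u).
\end{equation}

\begin{lemma} \label{adm}
A diagram is admissible if and only if it belongs to $\p E(\lambda/\mu)$ for some shape $\mu$. This shape is unique: on each diagonal, $\lambda/\mu$ has as many cells as the diagram has holes.
\end{lemma}

A hole $u$ of an excited diagram is a \emph{peak} if $\rho(u\up) = \rho(u\lf) = \rho(u) - 1$, and a \emph{valley} if $\rho(u\up) = \rho(u\lf) = \rho(u)$.

\medskip

A \emph{marked diagram} is a diagram $D$ with an integer $t \in \{1,\ldots,h(u)\}$, the \emph{mark}, written in each cell $u \in D$. A mark $t$ in row $i$ has \emph{weight} $z_{\lambda_i - i + 1 - t}$, so the possible marks of $u$ have total weight $h_z(u)$. Let $\p M(\lambda/\mu)$ be the set of marked diagrams with $D \in \p E(\lambda/\mu)$.

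\medskip

The \emph{insertion} of a cell $p \in \lambda/\mu$ into an element of $\p M(\lambda/\mu)$ is the following procedure.

\begin{itemize}
\item \emph{Start.} Say that $p$ is the $k$-th cell of $\lambda/\mu$ on diagonal $c$, and that the rim cell of this diagonal is in column $J$. Let $i$ be the first row with $\rho(i,J) = k$. Let $u$ be the first cell of height $k$ in row $i$, and let $t = \lambda_i - i + 1 - c$.
\item \emph{Write.} Add $u$ to the diagram, with mark $t$. If the diagram has no cell after $u$ on the same diagonal, stop.
\item \emph{Bump.} Otherwise, remove the first such cell $v$, and let $t$ be its mark. With heights taken in the new diagram, let $u$ be the first cell in the row of $v$ that has the same height as $v$. Go back to \emph{Write}.
\end{itemize}

\begin{example}
Let $\lambda = 443$ and $\mu = 21$. Below are the hook lengths, and the heights for the excited diagram shown in gray.
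\begin{center}
\ytableausetup{boxsize=1.25em, centertableaux}
\begin{ytableau}
6 & 5 & 4 & 2 \\
5 & 4 & 3 & 1 \\
3 & 2 & 1
\end{ytableau}
\qquad\qquad
\begin{ytableau}
*(lightgray) 0 & 1 & 1 & 1 \\
1 & 1 & *(lightgray) 1 & 2 \\
1 & *(lightgray) 1 & 2
\end{ytableau}
\end{center}
The peaks are $(1,2)$, $(2,1)$, $(2,4)$ and $(3,3)$, and the only valley is $(2,2)$. Give the gray cells the marks $6,3,2$ from top to bottom, and insert $p = (2,2)$. Here $k = 1$, $c = 0$, $J = 3$ and $i = 1$, so we write $4$ in $(1,2)$. This bumps the $3$, which moves left to $(2,1)$ and bumps the $2$. The $2$ moves left to $(3,1)$, and we stop.
\begin{center}
\begin{ytableau}
*(lightgray) 6 & {} & {} & {} \\
{} & {} & *(lightgray) 3 & {} \\
{} & *(lightgray) 2 & {}
\end{ytableau}
$\ \to\ $
\begin{ytableau}
*(lightgray) 6 & *(lightgray) 4 & {} & {} \\
{} & {} & {} & {} \\
{} & *(lightgray) 2 & {}
\end{ytableau}
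$\ \to\ $
\begin{ytableau}
*(lightgray) 6 & *(lightgray) 4 & {} & {} \\
*(lightgray) 3 & {} & {} & {} \\
{} & {} & {}
\end{ytableau}
$\ \to\ $
\begin{ytableau}
*(lightgray) 6 & *(lightgray) 4 & {} & {} \\
*(lightgray) 3 & {} & {} & {} \\
*(lightgray) 2 & {} & {}
\end{ytableau}
\end{center}
\end{example}

The insertion is \emph{weight preserving}: old marks stay in their rows and so keep their weights, and the new mark has weight $z_{c(p)}$.

\begin{theorem} \label{insert}
The insertion is well defined, stops after finitely many bumps, and gives an injection
$$\psi \colon \p M(\lambda/\mu) \times (\lambda/\mu) \longrightarrow \bigcup_{\mu \lessdot \nu \subseteq \lambda} \p M(\lambda/\nu).$$
\begin{enumerate}
\item[(a)] In the ordinary case, $\psi$ is a bijection. The number of bumps is at most the number of rows of $\mu$, and both $\psi$ and $\psi^{-1}$ take $O(|\lambda|)$ arithmetic operations.
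\item[(b)] In general, $\psi$ is onto up to a null set. More precisely, let $\mu \lessdot \nu \subseteq \lambda$ and $E \in \p E(\lambda/\nu)$, and mark the cells of $E$ independently, with probabilities proportional to the weights. Then the result is in the image of $\psi$ with probability $1$.
\end{enumerate}
\end{theorem}

In the ordinary case, encode a permutation in $S_n$ by its Lehmer code $(a_n,\ldots,a_1)$, $1 \leq a_k \leq k$. For $k = n,\ldots,1$, insert the $a_k$-th cell, in reading order, of the current skew shape. The successive inner shapes form a standard Young tableau. By Theorem \ref{insert}(a), we obtain the following.

\begin{corollary} \label{full}
For an ordinary skew shape with $n$ cells, successive insertion is a bijection
$$S_n \times \p M(\lambda/\mu) \longrightarrow \SYT(\lambda/\mu) \times \p M(\lambda/\lambda).$$
The bijection and its inverse take $O(n|\lambda|)$ arithmetic operations.
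\end{corollary}

The two sides have $n! \sum_D \prod_{u \in D} h(u)$ and $f^{\lambda/\mu} \prod_{u \in [\lambda]} h(u)$ elements, so this is a bijective proof of \eqref{naruse}.

\section{Two extensions} \label{ext}

\subsection*{Weyl groups and $d$-complete posets}

Let $W$ be the Weyl group of a Kac--Moody algebra, with simple roots $\alpha_i$ and simple reflections $s_i$, and let $\Lambda$ be a dominant integral weight; see \cite{Kac, Kum} for background. Write $|v|$ for the length of $v \in W$, and $\leq$ for the Bruhat order. An \emph{inversion} of $v$ is a positive real root $\gamma$ with $v\gamma < 0$.

\medskip

Fix a reduced word $w = s_{i_1} \cdots s_{i_L}$. The positive roots $\beta_k = s_{i_1} \cdots s_{i_{k-1}} \alpha_{i_k}$ play the role of hooks. Let $\p E(v)$ consist of the sets $D \subseteq \{1,\ldots,L\}$ whose letters form a reduced word for $v$. For $\beta = \sum_i b_i \alpha_i$ with all $b_i \geq 0$, let $[\beta] = \{(i,t) \colon 1 \leq t \leq b_i\}$. This set has $\hgt \beta = \sum_i b_i$ elements, and we give $(i,t)$ the weight $\alpha_i$. Let $\p M(v)$ consist of the sets $D \in \p E(v)$ together with a mark from $[\beta_k]$ for each $k \in D$. Weights are multiplied as commuting variables.

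\begin{theorem} \label{weyl}
For every $v \leq w$, there is an explicit weight-preserving bijection
$$\p M(v) \times [v\Lambda - w\Lambda] \longrightarrow \bigsqcup_{\gamma} \p M(v s_\gamma) \times \{1,\ldots,\langle \Lambda, \gamma^\vee \rangle\},$$
where $\gamma$ runs over the positive real roots with $|v s_\gamma| = |v| + 1$. It uses at most $|v|(|w| - |v|)$ bumps.
\end{theorem}

The resulting identity is known: it is the equivariant Chevalley formula \cite{Kum}, written by means of Billey's formula \cite{Bil}. The point here is the bijection and the bound. Call $w$ \emph{$\Lambda$-minuscule} if $\langle \Lambda, \gamma^\vee \rangle = 1$ for all its inversions $\gamma$. Let $\Red(x)$ be the set of reduced words of $x \in W$.

\begin{corollary} \label{dcomp}
Let $w = xv$ be $\Lambda$-minuscule, with $|x| = |w| - |v| = n$. Applying the map of Theorem \ref{weyl} $n$ times gives a bijection $S_n \times \p M(v) \to \Red(x) \times \p M(w)$ that uses at most $n|w|^2/4$ bumps. In particular,
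$$\#\Red(x) = n! \sum_{D \in \p E(v)} \prod_{k \notin D} \frac 1{\hgt \beta_k}.$$
\end{corollary}

As explained in \cite{NO}, a $d$-complete poset with an order filter determines such a pair $w, v$. The set $\Red(x)$ then corresponds to the linear extensions of the complement of the filter, $\p E(v)$ to the excited diagrams, and the numbers $\hgt \beta_k$ to the hook lengths. So Corollary \ref{dcomp} is a bijective proof, with polynomially many bumps, of the skew hook-length formula for all $d$-complete posets. These include the shifted shapes.

\subsection*{Two $q$-analogues}

We return to cylindric shapes. Let $\RPP(\lambda/\mu)$ be the set of fillings of $\lambda/\mu$ by non-negative integers that weakly increase along rows and columns. Let $\SSYT(\lambda/\mu)$ be the subset of fillings with strictly increasing columns, and let $|T|$ be the sum of the entries of $T$.

\begin{theorem} \label{qthm}
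For all cylindric shapes $\mu \subseteq \lambda$, we have the identities of formal power series
\begin{align}
\sum_{T \in \SSYT(\lambda/\mu)} q^{|T|} &= \sum_{D \in \p E(\lambda/\mu)} \prod_{(i,j) \in \lambda \setminus D} \frac{q^{\lambda'_j - i}}{1 - q^{h(i,j)}}, \label{ssyt} \\
\sum_{T \in \RPP(\lambda/\mu)} q^{|T|} &= \sum_{k \geq 0} \frac 1{\prod_{r=1}^k (1 - q^{rN})} \sum_{D \in \p E(\lambda/(\mu + ke))} \frac{\prod_{u \text{ valley of } D} q^{h(u)}}{\prod_{u \in \lambda \setminus D} (1 - q^{h(u)})}. \label{rpp}
\end{align}
\end{theorem}

The left side of \eqref{ssyt} is the principal specialization of a cylindric Schur function. In the ordinary case, \eqref{ssyt} is due to Morales, Pak and Panova \cite{MPP}, while \eqref{rpp} has only the term $k = 0$ and is a variant of formulas in \cite{MPP, NO}. The extra factor for $k > 0$ is a truncation of the factor $\prod_{r \geq 1} (1 - q^{rN})^{-1}$ in Borodin's formula for cylindric partitions \cite{Bor}.

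\section{Proofs} \label{proofs}

For a diagram $D$, we will use the non-negative integer
$$\|D\| = \sum_{u \in \lambda} \rho_D(u) = \sum_{u \in \lambda \setminus D} (\dep(u) + 1).$$

\subsection*{Proof of Lemma \ref{adm}}

A shape $\mu \subseteq \lambda$ is admissible: if $u \leq u'$ are in $\lambda$ and $u - se \notin \mu$, then $u' - se \notin \mu$. Consider an excited move at a cell $v$ of an admissible diagram. It raises $\rho(v)$ by $1$ and changes no other height. Before the move, $v \in D$, so \eqref{local} gives $\rho(v\up) = \rho(v\lf) = \rho(v)$. The holes $v\up + e$ and $v\lf + e$ then have height $\rho(v) + 1$. These are the right and lower neighbors of $v$, so the new diagram is admissible. The move preserves the number of holes on each diagonal, which proves the last claim of the lemma.

\medskip

Conversely, let $D$ be admissible. We use induction on $\|D\|$. Let $Y$ be the set of cells $v$ with $v + e \in D$ and $\rho(v) > 0$. If $Y$ is empty, then $D = \{u \in \lambda \colon \rho(u) = 0\}$, which is a shape.

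\medskip

Otherwise $Y$, having finitely many orbits, contains a cell $v = (i,j)$ that minimizes the periodic function $\ell i + mj$. Let $k = \rho(v) = \rho(v+e)$. The cells $v\up + e$ and $v\lf + e$ also have height $k$. If $\rho(v\up) = k$, then $v\up \in Y$, contrary to the choice of $v$. So $\rho(v\up) = k-1$, and likewise $\rho(v\lf) = k-1$. It follows that $v$, $v\up + e$ and $v\lf + e$ are holes. Replacing $v + e$ by $v$ only lowers $\rho(v)$ to $k-1$. This gives an admissible diagram $D'$ with $\|D'\| < \|D\|$, from which $D$ is obtained by an excited move. \qed

\subsection*{Moving along a diagonal}

Let $\p P$ be the set of pairs $(D,u)$ where $D \in \p E(\lambda/\mu)$ and $u$ is a peak of $D$. Define $\p V$ in the same way, with valleys. For $(D,u) \in \p P$, let $v$ be the first cell of $D$ after $u$ on its diagonal, and put
$$\varphi(D,u) = \begin{cases} \big( (D \cup \{u\}) \setminus \{v\}, \, v \big) & \text{if $v$ exists,} \\ D \cup \{u\} & \text{otherwise.} \end{cases}$$

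\begin{lemma} \label{diag}
The map $\varphi$ is a bijection from $\p P$ to $\p V \sqcup \bigsqcup_{\mu \lessdot \nu \subseteq \lambda} \p E(\lambda/\nu)$. It strictly decreases $\|D\|$.
\end{lemma}

\begin{proof}
Given a cell $u_0$, write $u_s = u_0 + se$ and $a_s = \rho(u_s)$. Let $b_s$ stand for $\rho(u_s\up)$ for all $s$, or for $\rho(u_s\lf)$ for all $s$; the argument applies to both choices. The admissibility conditions that involve this diagonal are $b_s \leq a_s \leq b_{s+1}$, whenever the cells are in $\lambda$. We have $b_{s+1} - b_s \in \{0,1\}$, and changing the diagram on this diagonal does not change the $b_s$.

\medskip

Let $u_0 = u$ be a peak, and let $u_0,\ldots,u_{r-1}$ be the longest run of holes that starts there. In both cases, $\varphi$ lowers $a_0,\ldots,a_{r-1}$ by $1$ and changes no other height. For $0 \leq s < r$,
$$b_s \leq b_0 + s = a_0 - 1 + s = a_s - 1,$$
so the new diagram is admissible. If $v = u_r$ exists, then $a_{r-1} = b_r = a_r$ before the change, so $v$ becomes a valley. By Lemma \ref{adm}, the new diagram is in $\p E(\lambda/\mu)$. If $v$ does not exist, one hole disappears, and the new diagram is in $\p E(\lambda/\nu)$ for some $\nu \gtrdot \mu$.

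\medskip

Now take $(D',v) \in \p V$, and put $u_0 = v$. Let $u_{-r}$ be the last cell of $D'$ before $u_0$ on the diagonal. The only possible preimage is obtained by replacing $u_{-r}$ by $u_0$, which raises $a_{-r},\ldots,a_{-1}$ by $1$. For $1 \leq s \leq r$,
$$b_{1-s} \geq b_0 - (s-1) = a_0 - s + 1 = a_{-s} + 1,$$
so the result is admissible, and it lies in $\p E(\lambda/\mu)$. Since $u_{-r} \in D'$, we had $b_{-r} = a_{-r}$, so $u_{-r}$ becomes a peak.

\medskip

Finally, take $E \in \p E(\lambda/\nu)$ with $\mu \lessdot \nu$. Let $u_0$ be the rim cell on the diagonal of $\nu/\mu$, and let $u_{-r}$, $r \geq 0$, be the last cell of $E$ on this diagonal. The only possible preimage is obtained by removing $u_{-r}$, which raises $a_{-r},\ldots,a_0$ by $1$. We have $\rho_\mu(u_0) = a_0 + 1$, and $\rho_E = \rho_\mu$ on the rim cells of the two adjacent diagonals. The height of such a rim cell is $b_1$ if $b_1$ is defined, and $b_0$ otherwise. Since $\mu$ is admissible, we get $b_1 \geq a_0 + 1$ in the first case and $b_0 \geq a_0$ in the second. Either way, $b_{1-s} \geq a_0 - s + 1 = a_{-s} + 1$ for all $0 \leq s \leq r$ for which $b_{1-s}$ is defined. As before, the result lies in $\p E(\lambda/\mu)$ and has $u_{-r}$ as a peak.
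\end{proof}

\subsection*{Moving along a row}

For a peak $u$, let $u^+$ be the first valley after $u$ in its row. If there is none, put $h(u^+) = h_z(u^+) = 0$.

\begin{lemma} \label{row}
Let $D \in \p E(\lambda/\mu)$.
\begin{enumerate}
\item[(a)] Every valley $v$ equals $u^+$ for a unique peak $u$. This peak is the first cell of height $\rho(v)$ in the row of $v$.
\item[(b)] The rule \emph{Start} is a bijection from $\lambda/\mu$ to the set of pairs $(u,t)$ such that $u$ is a peak and $h(u^+) < t \leq h(u)$. Consequently,
\begin{equation} \label{tele}
z(\lambda/\mu) = \sum_{u \text{ peak of } D} \big( h_z(u) - h_z(u^+) \big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(u) = \rho(u) - \rho(u\up) \in \{0,1\}$. By \eqref{local}, the difference
$$g(u) - g(u\lf) = \rho(u) - \rho(u\up) - \rho(u\lf) + \rho(u-e)$$
is $1$ at peaks, $-1$ at valleys, and $0$ elsewhere. Far to the left in any row, $g = 0$. Hence peaks and valleys alternate in each row, starting with a peak. Moreover, $g = 1$ exactly on the stretches that begin at a peak and end just before the next valley, or at the end of the row.

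\medskip

The height is constant on each stretch. Indeed, if $g(u\lf) = g(u) = 1$, then
$$\rho(u) \leq \rho(u-e) + 1 = \rho(u\lf) \leq \rho(u).$$
A valley has the same height as its left neighbor, and a peak is higher than its left neighbor. This proves (a).

\medskip

For (b), fix $c \in \Z$, and let $(I,J)$ be the rim cell on diagonal $c$. For $(i,j) \in \lambda$ and $t = \lambda_i - i + 1 - c$, we have
$$t \geq 1 \iff (i,i+c) \in \lambda \iff i \leq I, \qquad t \leq h(i,j) \iff (j-c,j) \in \lambda \iff j \leq J.$$
So a peak $u$ in row $i$ satisfies $h(u^+) < t \leq h(u)$ if and only if $i \leq I$ and the stretch of $u$ contains $(i,J)$. Such peaks correspond to the rows $i \leq I$ with $g(i,J) = 1$.

\medskip

As $i$ increases to $I$, the height $\rho(i,J)$ climbs, in steps of $0$ or $1$, from $0$ to the number $d$ of cells of $\lambda/\mu$ on diagonal $c$. The rows in question are therefore the first rows with $\rho(i,J) = k$, for $k = 1,\ldots,d$. In each of them, the peak is the first cell of height $k$. This is the rule \emph{Start}. It commutes with translation by $\omega$, so it is a bijection on orbits. Adding the weights of the marks $t$ gives \eqref{tele}.
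\end{proof}

\subsection*{Proof of Theorem \ref{main}}

If $\varphi(D,u) = (D',v)$ and $v = (u')^+$ in $D'$, call $(D,u)$ the \emph{predecessor} of $(D',u')$, and $(D',u')$ the \emph{successor} of $(D,u)$. By Lemmas \ref{diag} and \ref{row}(a), an element $(D,u) \in \p P$ has a predecessor if and only if $u^+$ exists, and then it has only one. Taking successors decreases $\|D\|$, so it eventually leads to a pair that $\varphi$ maps into some $\p E(\lambda/\nu)$.

\medskip

Thus $\p P$ is a disjoint union of finite or infinite chains
$$(D_0,u_0), \ (D_1,u_1), \ (D_2,u_2), \ \ldots,$$
in which each term is followed by its predecessor. There is one chain for each $E \in \bigcup_{\mu \lessdot \nu \subseteq \lambda} \p E(\lambda/\nu)$, determined by $\varphi(D_0,u_0) = E$.

\medskip

Fix a chain. Put $E_s = D_s \cup \{u_s\}$ and $R_s = \wt(E_s)$, with $R_s = 0$ beyond the end of a finite chain. We have $E_0 = E$ and $E_{s+1} = D_s \cup \{u_s^+\}$. Hence
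\begin{equation} \label{step}
\wt(D_s) \big( h_z(u_s) - h_z(u_s^+) \big) = R_s - R_{s+1}.
\end{equation}

We claim that $R_s \to 0$ also when the chain is infinite. In that case $\|D_s\| \to \infty$. Each $D_s$ has $n$ holes, so the largest depth $M_s$ of a hole of $D_s$ tends to infinity.

\medskip

A hole $v$ of positive depth always has an adjacent hole. Indeed, if $\rho(v\up) = \rho(v)$, then $\rho(v\up - e) \leq \rho(v-e) < \rho(v\up)$, so $v\up$ is a hole. Otherwise $\rho(v\up) < \rho(v) \leq \rho(v\up + e)$, so $v\up + e$ is a hole. For large $s$, the diagram $D_s$ therefore has two orbits of holes of depth at least $M_s - 1$, and at least one of them consists of holes of $E_s$. With $\zeta = \min_c z_c$, inequality \eqref{deep} gives
$$R_s \leq \frac 1{\zeta^{n-1} (2M_s - 1)} \longrightarrow 0.$$

So the sum of \eqref{step} along the chain is $R_0 = \wt(E)$. By \eqref{tele},
$$z(\lambda/\mu) F(\lambda/\mu) = \sum_{(D,u) \in \p P} \wt(D) \big( h_z(u) - h_z(u^+) \big) = \sum_{E} \wt(E) = \sum_{\mu \lessdot \nu \subseteq \lambda} F(\lambda/\nu).$$
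All terms are non-negative, so this computation is valid in $[0,\infty]$. Convergence follows by induction on $n$, starting from $F(\lambda/\lambda) = 1$. \qed

\subsection*{Proof of Theorem \ref{insert}}

A \emph{state} consists of a pair $(D,u) \in \p P$, a marking of $D$, and an integer $1 \leq t \leq h(u)$. Call it \emph{initial} if $t > h(u^+)$. By Lemma \ref{row}(b), \emph{Start} is a bijection from the domain of $\psi$ to the initial states.

\medskip

One round of \emph{Write} and \emph{Bump} either stops, or replaces $(D,u)$ by its successor $(D',u')$ and $t$ by the mark of $(u')^+$. By Lemmas \ref{diag} and \ref{row}(a), a round is a bijection
$$\{\text{states}\} \longrightarrow \{\text{non-initial states}\} \sqcup \bigcup_{\mu \lessdot \nu \subseteq \lambda} \p M(\lambda/\nu).$$
Since $\|D\|$ decreases, the insertion stops. The input is recovered from the output by undoing rounds until an initial state appears, so $\psi$ is injective. A marked diagram is in the image if and only if this reverse process ends.

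\medskip

For a marking of $E$, the reverse process runs along the chain of $E$ from the previous proof. At stage $s$, it holds a marking of $E_s$. It ends if the mark of $u_s$ exceeds $h(u_s^+)$. Otherwise it moves this mark to $u_s^+$, which gives a marking of $E_{s+1}$.

\medskip

Suppose that the marking of $E_s$ is random as in (b). The process continues with probability $h_z(u_s^+)/h_z(u_s) = R_{s+1}/R_s$. Conditionally on this, the marks of $E_{s+1}$ are again independent, with probabilities proportional to the weights. So the process reaches stage $s$ with probability $R_s/R_0$, which tends to $0$. This proves (b).

\medskip

In the ordinary case, all chains are finite, so $\psi$ is onto. A cell $v$ of an excited diagram originates from the cell $v - \rho(v)e$ of $[\mu]$, because every excited move takes it past one hole. Suppose that a bumped cell lies in row $i$ and has height $k$, so that it comes from row $i-k$ of $[\mu]$. The next peak lies in row $i$ and has height $k$. If the next bumped cell is $r$ steps after this peak, it lies in row $i + r$ and has height $k + r - 1$. It therefore comes from row $i - k + 1$ of $[\mu]$. This proves the bound on the number of bumps.

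\medskip

The initial heights can be computed with $O(|\lambda|)$ operations. A round, or its inverse, only scans and updates one diagonal and one row. From one round to the next, the row of $u$ strictly increases and its content strictly decreases. Hence all rounds together take $O(|\lambda|)$ operations. \qed

\subsection*{Proofs of Theorem \ref{weyl} and Corollary \ref{dcomp}}

We use the flips of subword complexes \cite{KM}, described by a root function as in \cite{CLS}. Recall that for a positive real root $\gamma$, we have $|v s_\gamma| > |v|$ if and only if $v\gamma > 0$. Also,
\begin{equation} \label{drop}
v\Lambda - v s_\gamma \Lambda = \langle \Lambda, \gamma^\vee \rangle \, v\gamma.
\end{equation}
Summing along a Bruhat chain shows that $v\Lambda - w\Lambda$ has non-negative coefficients, so $[v\Lambda - w\Lambda]$ is defined.

\medskip

For $D \subseteq \{1,\ldots,L\}$, let $v_{>k}$ be the product of the letters of $D$ after position $k$, and put $\gamma_k = v_{>k}^{-1} \alpha_{i_k}$. Adding or deleting $k$ multiplies the product of $D$ by $s_{\gamma_k}$ on the right. It applies $s_{\gamma_k}$ to the roots $\gamma_j$ with $j < k$, and does not change the others. If $D \in \p E(v)$, then the roots $\gamma_j$ with $j \in D$ and $j > k$ are the inversions of $v_{>k}$, each listed once.

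\medskip

Let $D \in \p E(v)$, and put $\Lambda_k = s_{i_1} \cdots s_{i_k} v_{>k} \Lambda$. Then $\Lambda_0 = v\Lambda$ and $\Lambda_L = w\Lambda$. The difference $\Lambda_{k-1} - \Lambda_k$ is $0$ for $k \in D$, and $\langle \Lambda, \gamma_k^\vee \rangle \beta_k$ for $k \notin D$. Therefore
\begin{equation} \label{tele2}
v\Lambda - w\Lambda = \sum_{k \notin D} \langle \Lambda, \gamma_k^\vee \rangle \beta_k.
\end{equation}
Consider the triples $(k,a,t)$ with $k \notin D$, $1 \leq a \leq |\langle \Lambda, \gamma_k^\vee \rangle|$ and $t \in [\beta_k]$, each with the weight of $t$. Let $X_+(D)$ and $X_-(D)$ be the sets of triples with $\gamma_k > 0$ and $\gamma_k < 0$. By \eqref{tele2}, the sets $[v\Lambda - w\Lambda] \sqcup X_-(D)$ and $X_+(D)$ have equally many elements of each weight. List the elements of each weight lexicographically, with those of $[v\Lambda - w\Lambda]$ first, and match the lists in order. This defines a weight-preserving bijection
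$$\pi_D \colon [v\Lambda - w\Lambda] \sqcup X_-(D) \longrightarrow X_+(D).$$

Now let $j \notin D$ with $\gamma = \gamma_j > 0$. There are two cases.
\begin{enumerate}
\item[(i)] If $v\gamma > 0$, then $D \cup \{j\}$ is a word of length $|v| + 1$ for $v s_\gamma > v$, so it is reduced. Conversely, let $|v s_\gamma| = |v| + 1$ and $E \in \p E(v s_\gamma)$. Then $\gamma$ is an inversion of $v s_\gamma$, so exactly one $j \in E$ has $\gamma_j = \gamma$. Hence $E$ arises from exactly one pair $(D,j)$.
\item[(ii)] If $v\gamma < 0$, then $\gamma = \gamma_k$ for a unique $k \in D$. We have $k < j$, since $v_{>j}\gamma > 0$. Replacing $k$ by $j$ gives $D' \in \p E(v)$, in which $\gamma_k = -\gamma$. Conversely, let $D' \in \p E(v)$ and $k \notin D'$ with $\gamma_k = -\gamma < 0$. Then $\gamma$ is an inversion of $v_{>k}$, so $\gamma = \gamma_j$ for a unique $j \in D'$, and $j > k$. Replacing $j$ by $k$ gives the unique pair $(D,j)$ that leads to $(D',k)$.
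\end{enumerate}

The algorithm carries an element of $[v\Lambda - w\Lambda] \sqcup X_-(D)$, starting with the given element of $[v\Lambda - w\Lambda]$. Apply $\pi_D$ to it to get $(j,a,t)$, and add $j$ to $D$ with mark $t$. In case (i), return the new marked set together with $a$. In case (ii), bump $k$: remove it together with its mark $t'$, and repeat, now carrying $(k,a,t') \in X_-(D')$.

\medskip

By (i) and (ii), every possible output, and every marked set with a carried element of $X_-$, comes from exactly one round. Each bump increases $\sum_{k \in D} k$, which ranges over an interval of length $|v|(L - |v|)$. So the algorithm and its reverse both stop within this many bumps, and they are mutually inverse. Each round preserves the weight. This proves Theorem \ref{weyl}.

\medskip

For the corollary, call $v' \to v's_\gamma$ a \emph{step} if $|v's_\gamma| = |v'| + 1$, $v's_\gamma \leq w$ and $\langle \Lambda, \gamma^\vee \rangle > 0$. By the theorem, there is a step from $v' \leq w$ unless $v'\Lambda = w\Lambda$. The stabilizer $W_\Lambda$ is generated by the $s_i$ with $\langle \Lambda, \alpha_i^\vee \rangle = 0$ \cite[Proposition 3.12]{Kac}. No such $\alpha_i$ is an inversion of $w$, so $w$ is the unique shortest element of $wW_\Lambda$. Thus $v'\Lambda = w\Lambda$ forces $v' = w$, and every maximal sequence of steps from $v$ reaches $w$, in $n$ steps.

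\medskip

By \eqref{drop}, a step lowers $\hgt(v'\Lambda - w\Lambda)$ by $\langle \Lambda, \gamma^\vee \rangle \hgt(v'\gamma) \geq 1$. A reduced word of $x$, read from the right, gives a sequence of steps $v' \to s_i v'$, because $\gamma = (v')^{-1}\alpha_i$ is an inversion of $w$. Each of these steps lowers the quantity by exactly $1$, so $\hgt(v\Lambda - w\Lambda) = n$. Hence every step of every maximal sequence lowers it by exactly $1$. This means that $\langle \Lambda, \gamma^\vee \rangle = 1$ and that $v'\gamma$ is simple. The maximal sequences therefore correspond to $\Red(x)$, and along each of them the sets $[v'\Lambda - w\Lambda]$ have sizes $n, n-1, \ldots, 1, 0$. We now iterate as for Corollary \ref{full}. \qed

\subsection*{Proof of Theorem \ref{qthm}}

We remove the cells of $\lambda$ one at a time, reflecting the entries of one diagonal as in Pak's proof \cite{Pak} of the classical formula. Put $\sigma = 1$ for \eqref{ssyt} and $\sigma = 0$ for \eqref{rpp}. Hook lengths and depths always refer to $\lambda$.

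\medskip

\emph{Step 1: a family of series.} Let $\kappa \subseteq \lambda$ be a shape. Let $d$ be a non-negative integer function on its rim that increases by $0$ or $1$ with each step down or to the right, and write $d_c$ for its value on diagonal $c$. A \emph{filling} $T$ of $(\kappa,d)$ puts non-negative integers in the last $d_c$ cells of each diagonal $c$ of $\kappa$. Adjacent entries must weakly increase along rows, and increase by at least $\sigma$ down columns. Let $|T|_c$ be the sum of the entries on diagonal $c$. Comparing entries at equal distances from the rim, we see that $|T|_c \geq |T|_{c+1}$ if $c$ has the form $\kappa_i - i$, and $|T|_c \leq |T|_{c+1}$ otherwise.

\medskip

Using \eqref{split} for $\kappa$, define $\phi(\kappa_i - i) = \lambda_i - i$ and $\phi(j - 1 - \kappa'_j) = j - 1 - \lambda'_j$. Then $\phi(c+N) = \phi(c) + N$. Put
$$\deg T = \sum_{c \bmod N} \big( \phi(c) - \phi(c-1) \big) |T|_c, \qquad G(\kappa,d) = \sum_T q^{\deg T}.$$
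The left side of the identity to be proved is $G(\lambda,\rho_\mu)$, with $\rho_\mu$ restricted to the rim.

\medskip

We compute $\deg T$ by summing over the sets $\{c \colon |T|_c \geq s\}$, $s \geq 1$. If such a set is $\Z$, it contributes $N$. Otherwise, each of its maximal intervals has the form $[j - \kappa'_j, \kappa_i - i]$. Since the interval is not empty, $(i,j) \in \kappa$, and its contribution is $\phi(\kappa_i - i) - \phi(j - 1 - \kappa'_j) = h(i,j)$. In particular, $\deg T \geq \max_c |T|_c$, so $G(\kappa,d)$ is a power series.

\medskip

If $\kappa = \lambda - Me$, then \eqref{deep} shows that $\deg T > 2M$ unless all $|T|_c$ are equal. If moreover $d$ is a constant $k$, equal sums mean that all diagonals carry the same entries. For $\sigma = 0$, these entries form an arbitrary partition with at most $k$ parts. For $\sigma = 1$, we must have $k = 0$, because the rim has vertical steps. Hence
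\begin{equation} \label{tail}
G(\lambda - Me, k) \equiv C_k \pmod{q^{2M+1}},
\end{equation}
where $C_k = \prod_{r=1}^k (1 - q^{rN})^{-1}$ if $\sigma = 0$, while $C_0 = 1$ and $C_k = 0$ for $k > 0$ if $\sigma = 1$.

\medskip

\emph{Step 2: removing one cell.} Let $u$ be a maximal cell of $\kappa$, and put $c = c(u)$, $k = d(u)$ and $\tau = q^{h(u)}$. Both $d(u\up)$ and $d(u\lf)$ lie in $\{k-1,k\}$. Let $G_r$ be the series for $\kappa \setminus \{u\}$, with $d_c$ replaced by $r$. We claim that
\begin{equation} \label{peel}
G(\kappa,d) = \begin{cases}
G_k + \dfrac{\tau}{1-\tau} \, G_{k-1} & \text{if } d(u\up) = d(u\lf) = k, \\[2ex]
\dfrac{\tau^\sigma}{1-\tau} \, G_{k-1} & \text{if } d(u\up) = k \text{ and } d(u\lf) = k-1, \\[2ex]
\dfrac{1}{1-\tau} \, G_{k-1} & \text{if } d(u\up) = k-1,
\end{cases}
\end{equation}
where $G_{-1} = 0$.

\medskip

Removing $u$ exchanges $\phi(c-1)$ and $\phi(c)$, and before the removal $\phi(c) - \phi(c-1) = h(u)$. Fix all entries outside diagonal $c$ and its translates. Up to a common factor, a filling then has weight $\tau^{|T|_c}$ for $\kappa$, and weight $\tau^{S - |T|_c}$ for $\kappa \setminus \{u\}$, where $S = |T|_{c-1} + |T|_{c+1}$. This settles the case $k = 0$, so let $k \geq 1$.

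\medskip

Denote the entries on diagonals $c-1$, $c$, $c+1$ by $a_r$, $\theta_r$, $b_r$, numbered from the rim of $\kappa$ starting with $r = 1$. Let $L_r = \max(0, a_r, b_r + \sigma)$, with missing entries omitted. When $a_r$ and $b_r$ both exist, as they do for $r < k$, let $U_r = \min(a_r - \sigma, b_r)$. Then $L_r + U_r = a_r + b_r$. The conditions on diagonal $c$ are
$$\theta_1 \geq L_1, \qquad L_{r+1} \leq \theta_{r+1} \leq U_r \quad (1 \leq r < k).$$
The contribution to $G_{k-1}$ is $A = \sum \tau^{S - \theta_2 - \cdots - \theta_k}$, summed over the allowed $\theta_2,\ldots,\theta_k$. Sum over $\theta_1$ and reflect $\theta_{r+1} \mapsto L_{r+1} + U_r - \theta_{r+1}$. This shows that the contribution to $G(\kappa,d)$ is
$$\frac{\tau^{L_k - a_k - b_k}}{1 - \tau} \, A,$$
where a missing $a_k$ or $b_k$ is not subtracted.

\medskip

The exponent $L_k - a_k - b_k$ is $0$ if $b_k$ is missing, and $\sigma$ if only $a_k$ is missing. These are the last two cases of \eqref{peel}. If both entries exist, the exponent is $-U$, where $U = U_k \geq -1$. The fillings counted by $G_k$ have one more entry, subject to $0 \leq \theta_{k+1} \leq U$. So the first case follows from
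$$\frac{\tau^{-U}}{1-\tau} = \sum_{s=0}^{U} \tau^{-s} + \frac{\tau}{1-\tau}.$$

\emph{Step 3: passing to the limit.} Let $M \geq N$, and apply \eqref{peel} until $\lambda$ has been reduced to $\lambda - Me$. Record the successive values of $d$ in a function $\rho \geq 0$ on the cells of depth at most $M$. The functions that occur are those that agree with $\rho_\mu$ on the rim of $\lambda$ and satisfy \eqref{local} at all cells of depth less than $M$. They weakly increase along rows and columns. Call such a cell $u$ a hole if $\rho(u) > \rho(u-e)$, and define valleys as before. We get
\begin{equation} \label{iter}
G(\lambda,\rho_\mu) = \sum_\rho \Omega(\rho) \, G(\lambda - Me, \rho), \qquad \Omega(\rho) = \prod_{u \text{ hole}} \frac{q^{\chi(u) h(u)}}{1 - q^{h(u)}}.
\end{equation}
Here $\chi(u) = 1$ if $u$ is a valley, or if $\sigma = 1$ and $\rho(u\up) = \rho(u)$. For all other holes, $\chi(u) = 0$.

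\medskip

Let $\rho$ be one of these functions, or the height function of an excited diagram, and let $k$ be its minimum. Suppose that $\rho(u) > k$ for some cell $u$ of depth $M$. We claim that $\Omega(\rho)$ is divisible by $q^{2(M-N)+1}$. After a translation by a multiple of $\omega$, any two rim cells are joined by fewer than $N$ unit steps. Hence every cell of depth at most $M - N$ is greater than or equal to a translate of $u$, and has height greater than $k$. Let $v$ be a maximal cell among those of height $k$. Then $\dep(v) > M - N$, and $v + e$ is a valley of depth at least $M - N$. The claim follows from \eqref{deep}.

\medskip

Modulo $q^{2(M-N)+1}$, we may thus keep in \eqref{iter} only the functions that are constant, say equal to $k$, at depth $M$. By Lemma \ref{adm}, these are the functions $k + \rho_D$, where $D \in \p E(\lambda/(\mu + ke))$ has all its holes at depth less than $M$. By the claim, all other excited diagrams have $\Omega(\rho_D) \equiv 0$. Using \eqref{tail} and letting $M \to \infty$, we find that
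$$G(\lambda,\rho_\mu) = \sum_{k \geq 0} C_k \sum_{D \in \p E(\lambda/(\mu + ke))} \Omega(\rho_D),$$
and that the right side converges as a formal power series. For $\sigma = 0$, this is \eqref{rpp}.

\medskip

\emph{Step 4: the numerators for $\sigma = 1$.} The difference $\rho(u\up) - \rho(u-e)$ equals $\chi(u)$ on holes and $0$ on $D$. So \eqref{ssyt} follows once we show that
$$\sum_{u \in \lambda} \big( \rho(u\up) - \rho(u-e) \big) h(u) = \sum_{u = (i,j) \in \lambda} \big( \rho(u) - \rho(u-e) \big) (\lambda'_j - i).$$
Only finitely many orbits have $\rho \neq 0$, so we may compare the coefficients of $\rho(i,j)$. If $(i+1,j+1) \in \lambda$, both are $\lambda'_j - \lambda'_{j+1} + 1$. If $(i+1,j) \in \lambda$ and $(i+1,j+1) \notin \lambda$, both are $h(i+1,j) = \lambda'_j - i$. If $(i+1,j) \notin \lambda$, both are $0$. \qed

\section{Final remarks} \label{final}

\subsection*{Relation to Schensted insertion}

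In the ordinary case, write in each cell of $[\mu]$ the row to which it has been moved. This encodes an excited diagram as a flagged semistandard tableau \cite{MPP}. By the proof of Theorem \ref{insert}(a), a bump replaces an entry by a smaller one and passes the old entry to the next row, and the tableau remains semistandard. So $\psi$ is Schensted row insertion, started in a row determined by $p$ and the diagram, with each mark attached to its entry. The inverse is reverse row insertion, stopped when a mark no longer fits in its hook.

\subsection*{The null set}

The exceptional set in Theorem \ref{insert}(b) need not be empty. In Example \ref{bar}, the chain of $E = \nu$ is infinite, and the reverse process never ends if all marks are equal to $1$.

\subsection*{Two questions}

The matching $\pi_D$ in the proof of Theorem \ref{weyl} pairs two lists in order. That bijection is therefore a sieve, although one with a polynomial bound on its length. We do not know whether every $d$-complete poset admits a local rule like the one in Lemma \ref{row}. Also, our proof of Theorem \ref{qthm} uses generating functions, and we do not know how to deduce it from the insertion.

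\end{document}
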